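\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\title[Automorphism groups of affine PI algebras]{Selberg's theorem for automorphism groups of affine algebras satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated ring satisfying a polynomial identity. We show that $\Aut(A)$ is nilpotent-by-residually finite, and that it is virtually torsion-free if $A$ has no additive torsion. The latter was proved for representable rings by Bezushchak, Petravchuk, and Zelmanov, who reduced the general case to the conjecture that a finitely generated PI algebra whose Jacobson radical has square zero is representable. We disprove this conjecture over every field. We also obtain the Tits alternative for finitely generated groups of automorphisms of complex affine PI algebras of classical Krull dimension at most two.
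\end{abstract}

\maketitle

\section{Introduction}
Let $\Phi$ be a commutative ring and let $A$ be a $\Phi$-algebra. The algebra $A$ is \emph{affine} if it is finitely generated, it is \emph{PI} if it satisfies a multilinear polynomial identity with some coefficient equal to $1$, and it is \emph{representable} if it embeds in a matrix algebra over a commutative $\Phi$-algebra. We write $\Aut(A)$ for the group of $\Phi$-algebra automorphisms of $A$ and $J(A)$ for the Jacobson radical.

The group $\Aut(A)$ need not be linear, even when $A$ is a polynomial ring, and much work has gone into deciding which properties of linear groups it retains. A finitely generated linear group is residually finite by a theorem of Malcev, it is virtually torsion-free in characteristic zero by a theorem of Selberg \cite{Se}, and it is either virtually solvable or contains a nonabelian free group by a theorem of Tits \cite{Ti}. Bass and Lubotzky \cite{BL} established the first two properties for finitely generated groups of automorphisms of affine commutative algebras, and Cantat \cite{Ca} established the third for birational transformations of complex surfaces.

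The noncommutative case was taken up by Bezushchak, Petravchuk, and Zelmanov \cite{BPZ}. They proved analogues of Engel's theorem and, in the absence of additive torsion, of the Burnside--Schur theorem for all affine PI algebras. Their analogue of Selberg's theorem \cite[Theorem 1.7]{BPZ}, however, requires the algebra to be representable, and Small \cite{Sm} showed that this is a real restriction. They discussed the problem of removing this hypothesis in \cite[Section 3]{BPZ}. There they conjectured that an affine PI algebra $A$ with $J(A)^2=0$ is representable, and they pointed out that this would solve the problem.

We solve the problem by a different route.
\begin{thm}
\label{Selberg}
Let $A$ be an affine PI algebra over a commutative ring $\Phi$, and suppose that the additive group of $A$ is torsion-free. Then every finitely generated subgroup of $\Aut(A)$ is virtually torsion-free. If $\Phi=\mathbb{Z}$ then $\Aut(A)$ is itself virtually torsion-free.
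\end{thm}
A torsion group that is virtually torsion-free is finite, so this also strengthens the Burnside--Schur theorem of \cite[Theorem 1.8]{BPZ}. The point of the proof is that, although finite-dimensional representations need not separate the elements of $A$, the automorphisms that they fail to detect form a unipotent group. The same method applies to the other two properties of linear groups.
\begin{thm}
\label{RF}
Let $A$ be an affine PI algebra over a commutative ring $\Phi$. Then every finitely generated subgroup of $\Aut(A)$ has a nilpotent normal subgroup with residually finite quotient. If $\Phi=\mathbb{Z}$ then the same is true of $\Aut(A)$.
\end{thm}
\begin{thm}
\label{Tits}
Let $A$ be an affine PI algebra over $\mathbb{C}$ of classical Krull dimension at most two. Then every finitely generated subgroup of $\Aut(A)$ is virtually solvable or contains a nonabelian free group.
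\end{thm}
Our last result shows that the conjecture of Bezushchak, Petravchuk, and Zelmanov is false, and that the nilpotent subgroup in Theorem \ref{RF} cannot be dispensed with.
\begin{thm}
\label{Example}
Let $\Phi$ be a field or $\mathbb{Z}$. Then there is an affine PI $\Phi$-algebra $A$ with $J(A)^2=0$ that does not embed in a matrix ring over any commutative ring. Moreover, $\Aut(A)$ has a three-generator subgroup that is not residually finite.
\end{thm}

The paper is organized as follows. In Section 2 we prove a nilpotence theorem for endomorphisms of finitely generated modules over affine PI algebras, and we apply it to a bimodule of differentials. In Section 3 we deduce the four theorems above. All rings are associative and unital, and $\Phi$ acts centrally on all bimodules over a $\Phi$-algebra.

\section{Endomorphisms and differentials}
Throughout this section $\Phi$ is a field or $\mathbb{Z}$. We first list the standard facts about an affine PI $\Phi$-algebra $B$ that we need; general references are \cite{Pr, Ro}.
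\begin{enumerate}
\item[(P1)] The ideal $J(B)$ is nilpotent. This combines the Nullstellensatz of Amitsur and Procesi \cite{AP} with the Razmyslov--Kemer--Braun theorem \cite{Br}. Hence $J(B)=0$ if $B$ is semiprime, and every ideal $I$ of $B$ contains a power of the smallest semiprime ideal $\sqrt{I}$ containing it.
\item[(P2)] The ring $B$ satisfies the ascending chain condition on semiprime ideals and has finitely many minimal prime ideals.
\item[(P3)] If $B$ is prime, then inverting its nonzero central elements gives a simple ring $Q(B)$ that is finite-dimensional over its center. When $\Phi$ is a field, this center is a finitely generated field extension of $\Phi$, whose transcendence degree is the classical Krull dimension of $B$.
\item[(P4)] If $\Phi=\mathbb{Z}$ then every simple $B$-module is finite. If $\Phi$ is an algebraically closed field then the simple $B$-modules have bounded finite dimension.
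\item[(P5)] The algebra $B\otimes_\Phi B^{\rm op}$ is again affine and PI \cite{Re}.
\end{enumerate}

For a left $B$-module $M$, let $\rad(M)$ be the intersection of the kernels of all homomorphisms from $M$ to simple modules. Every homomorphism $M\to M'$ carries $\rad(M)$ into $\rad(M')$. Since $B$ need not be noetherian, submodules of a finitely generated module need not be finitely generated. The next lemma gets around this.

\begin{lem}
\label{Torsion}
Let $B$ be a prime affine PI $\Phi$-algebra, let $M$ be a finitely generated left $B$-module, and let $T$ be the kernel of the natural map $\iota\colon M\to Q(B)\otimes_B M$. Then $\rad(M)\subseteq T$, and $cT=0$ for some nonzero central element $c$ of $B$.
\end{lem}
\begin{proof}
Write $Q=Q(B)$. By (P3), $T$ consists of the elements of $M$ that are annihilated by some nonzero central element. Choose a surjection $\pi\colon B^m\to M$. As $Q$ is simple artinian, the induced map $Q^m\to Q\otimes_B M$ has a section $\sigma$. Since $M$ is finitely generated, there is a nonzero central element $c_1\in B$ such that $\eta:=c_1\sigma\iota$ maps $M$ into $B^m$. The endomorphism $\pi\eta-c_1$ of $M$ has finitely generated image contained in $T$, so it is annihilated by a nonzero central element $c_2$. With $c=c_1c_2\neq 0$ we have
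\[
c\cdot{\rm id}_M=c_2\pi\eta.
\]
Nonzero central elements of $B$ are regular, so $\eta(T)=0$. Also $\rad(B^m)=0$ by (P1), so $\eta(\rad(M))=0$. Thus $c$ annihilates both $T$ and $\rad(M)$, which gives both assertions.
\end{proof}

Now let $B$ be an arbitrary affine PI $\Phi$-algebra and let $M$ be a finitely generated left $B$-module. For a prime ideal $P$ of $B$, we put
\[
M(P)=Q(B/P)\otimes_B M.
\]
This is a finite-dimensional vector space over the center of $Q(B/P)$, and $\End_B(M)$ acts on it linearly. For a set $\Sigma$ of prime ideals, we let $N_\Sigma$ denote the ideal of $\End_B(M)$ consisting of the endomorphisms that act as zero on $M(P)$ for all $P\in\Sigma$.

\begin{prop}
\label{Nilp}
Let $B$ be an affine PI $\Phi$-algebra and let $M$ be a finitely generated left $B$-module. Then there is a finite set $\Sigma$ of prime ideals of $B$ such that $N_\Sigma$ is nilpotent. Moreover, $N_\Sigma$ contains every endomorphism $f$ with $f(M)\subseteq\rad(M)$.
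\end{prop}
\begin{proof}
If $f(M)\subseteq \rad(M)$ and $P$ is prime, then $f$ maps $M/PM$ into $\rad(M/PM)$. By Lemma \ref{Torsion}, $f$ acts as zero on $M(P)$. So the second assertion holds for every $\Sigma$.

Call an ideal $I$ of $B$ \emph{good} if $N_\Sigma^rM\subseteq IM$ for some finite set $\Sigma$ and some $r\ge1$. We must show that $(0)$ is good. The ideal $B$ is good, and so is any ideal containing a good ideal. If $N_\Sigma^rM\subseteq IM$ and $N_{\Sigma'}^{r'}M\subseteq I'M$ then, because endomorphisms commute with the action of $B$,
\[
N_{\Sigma\cup\Sigma'}^{r+r'}M\subseteq N_{\Sigma'}^{r'}(IM)=I\,N_{\Sigma'}^{r'}M\subseteq II'M.
\]
Hence products of good ideals are good. By (P1), $I$ is good whenever $\sqrt I$ is good.

Suppose that $(0)$ is not good. Then $\sqrt{(0)}$ is not good, and by (P2) we may choose $P$ maximal among the semiprime ideals that are not good. Every ideal properly containing $P$ is good. A product of two such ideals is good and so cannot lie in $P$. Therefore $P$ is prime.

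Let $\overline M=M/PM$ and let $T$ be the kernel of $\overline M\to M(P)$. Lemma \ref{Torsion} gives a nonzero central element $c$ of $B/P$ with $cT=0$. The preimage of $c(B/P)$ in $B$ is good, so $N_\Sigma^r\overline M\subseteq c\overline M$ for some finite $\Sigma$ and some $r$. We may enlarge $\Sigma$ so that $P\in \Sigma$, and then $N_\Sigma\overline M\subseteq T$. Consequently
\[
N_\Sigma^{r+1}\overline M\subseteq N_\Sigma(c\overline M)=c\,N_\Sigma\overline M\subseteq cT=0.
\]
This says that $P$ is good, a contradiction.
\end{proof}

We now turn to automorphisms. Let $A$ be an affine PI $\Phi$-algebra, let $J=J(A)$, and let
\[
B=(A/J)\otimes_\Phi(A/J)^{\rm op},
\]
which is affine and PI by (P5). We identify left $B$-modules with $A$-bimodules that are annihilated by $J$ on both sides. Let $\Omega_A$ be the kernel of the multiplication map $A\otimes_\Phi A\to A$, with its universal derivation $a\mapsto a\otimes1-1\otimes a$. We put
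\[
\Omega=\Omega_A/(J\Omega_A+\Omega_AJ)
\]
and write $d\colon A\to\Omega$ for the induced derivation. Every $\Phi$-linear derivation from $A$ to a $B$-module $W$ equals $h\circ d$ for a unique $h\in\Hom_B(\Omega,W)$. If $a_1,\ldots,a_m$ generate $A$ then $d(a_1),\ldots,d(a_m)$ generate $\Omega$, so $\Omega$ is a finitely generated $B$-module.

Let $H$ be the group of automorphisms of $A$ that induce the identity on $A/J$. For $\varphi\in H$ the map $d\circ\varphi$ is again a derivation from $A$ to $\Omega$. Thus there is a unique $f_\varphi\in\End_B(\Omega)$ such that
\begin{equation}
\label{eq: f}
d\circ(\varphi-1)=f_\varphi\circ d,
\end{equation}
and $\varphi\mapsto 1+f_\varphi$ is a homomorphism from $H$ to the group of units of $\End_B(\Omega)$. A related action appears in the proof of \cite[Theorem 1.8]{BPZ}, where a finitely generated subgroup of $H$ acts on a finitely generated sub-bimodule of $J/J^2$ that depends on the subgroup. The advantage of $\Omega$ is that it serves for all of $H$ at once.

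\begin{prop}
\label{Unip}
Let $U$ be a subgroup of $H$ such that the endomorphisms $f_\varphi$ with $\varphi\in U$ all lie in one nilpotent ideal of $\End_B(\Omega)$. Then there is a natural number $s$ such that
\[
(\varphi_1-1)\cdots(\varphi_s-1)A=0\qquad\text{for all }\varphi_1,\ldots,\varphi_s\in U.
\]
In particular, $U$ is nilpotent, and $U$ is torsion-free if the additive group of $A$ is torsion-free.
\end{prop}
\begin{proof}
Let $\Delta$ be the augmentation ideal of the group ring $\mathbb{Z}[U]$, and choose $r$ such that every product of $r$ of the endomorphisms $f_\varphi$ is zero. Repeated use of Equation (\ref{eq: f}) gives
\[
d\circ(\varphi_1-1)\cdots(\varphi_r-1)=f_{\varphi_1}\cdots f_{\varphi_r}\circ d=0,
\]
so $d(\Delta^rA)=0$. For $\varphi\in U$, the map $A\to J/J^2$ given by $a\mapsto\varphi(a)-a+J^2$ is a derivation, and so it factors through $d$. It therefore vanishes on $\Delta^rA$, and we obtain $\Delta^{r+1}A\subseteq J^2$. In particular, $\Delta^{r+1}$ annihilates $V:=J/J^2$.

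Fix $i\ge1$ and let $U$ act diagonally on the tensor power $V^{\otimes i}$ over $\mathbb{Z}$. Let $W_l$ be the span of the tensors $v_1\otimes\cdots\otimes v_i$ with $v_h\in\Delta^{j_h}V$ and $j_1+\cdots+j_i\ge l$. Then $W_0=V^{\otimes i}$, $\Delta W_l\subseteq W_{l+1}$, and $W_{ir+1}=0$. Multiplication gives a $U$-equivariant surjection $V^{\otimes i}\to J^i/J^{i+1}$, so $\Delta^{ir+1}J^i\subseteq J^{i+1}$. Since $\Delta A\subseteq J$ and $J$ is nilpotent, $\Delta^sA=0$ for some $s$.

The image of $\Delta$ in $\End_{\mathbb{Z}}(A)$ is thus a nilpotent ring $R$ without identity, and $U$ is a subgroup of the nilpotent group $1+R$. Finally, suppose that $A$ is torsion-free and that $\varphi\in U$ has finite order $n$. The minimal polynomial of $\varphi$ on $A\otimes_{\mathbb{Z}}\mathbb{Q}$ divides both $x^n-1$ and $(x-1)^s$, and so $\varphi=1$.
\end{proof}

\begin{cor}
\label{Kernel}
Let $K(A)$ be the group of all $\varphi\in H$ such that $D\circ\varphi=D$ for every $\Phi$-linear derivation $D$ from $A$ to a simple $B$-module. Then $K(A)$ is nilpotent, and it is torsion-free if the additive group of $A$ is torsion-free.
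\end{cor}
\begin{proof}
Let $\varphi\in K(A)$ and let $h$ be a homomorphism from $\Omega$ to a simple $B$-module. Taking $D=h\circ d$ and using Equation (\ref{eq: f}), we find that $h\circ f_\varphi\circ d=0$, and hence $h\circ f_\varphi=0$. Thus $f_\varphi(\Omega)\subseteq\rad(\Omega)$. By Proposition \ref{Nilp}, the group $K(A)$ satisfies the hypothesis of Proposition \ref{Unip}.
\end{proof}

\section{Proofs of Theorems \ref{Selberg}--\ref{Example}}
We first record a reduction to finitely generated rings, which is taken from \cite[Section 2]{BPZ}.
\begin{lem}
\label{Descent}
Let $A$ be an affine PI algebra over a commutative ring $\Phi$ and let $G$ be a finitely generated subgroup of $\Aut(A)$. Then $A$ has a subring $A_0$, affine and PI over $\mathbb{Z}$, such that $G$ embeds in $\Aut(A_0)$.
\end{lem}
\begin{proof}
Let $a_1,\ldots,a_m$ generate $A$ and let $\varphi_1,\ldots,\varphi_l$ generate $G$. Write each $\varphi_i^{\pm1}(a_j)$ as a polynomial in $a_1,\ldots,a_m$. Let $A_0$ be the subring generated by the $a_j$ and the images in $A$ of the finitely many coefficients that occur. Then $A_0$ is $G$-invariant, and $G$ acts faithfully on it because it contains the $a_j$. By a theorem of Amitsur \cite{Am}, $A$ satisfies a power of a standard identity, so $A_0$ is PI over $\mathbb{Z}$.
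\end{proof}

\begin{proof}[Proof of Theorem \ref{Selberg}]
By Lemma \ref{Descent} it is enough to treat the case $\Phi=\mathbb{Z}$, and we may assume that $A\neq0$. We will use the commutative case of the theorem: a finitely generated commutative ring without additive torsion has a virtually torsion-free automorphism group (see \cite{BL} and \cite[Theorem 1.1(b)]{BPZ}). As in \cite{BPZ}, the commutative ring will consist of matrix coefficients.

Let $k=\overline{\mathbb{Q}}$. Since $A$ is torsion-free, it embeds in the affine PI $k$-algebra $A_k=A\otimes_{\mathbb{Z}}k$, and $\Aut(A)$ embeds in $\Aut(A_k)$. By (P4) there is a bound $e$ on the dimensions of the simple $A_k$-modules. Let $X_n$ be the set of ring homomorphisms $A\to M_n(k)$, which we identify with the $k$-algebra homomorphisms $A_k\to M_n(k)$. Let $X$ be the disjoint union of $X_1,\ldots,X_{2e}$.

For $a\in A$ and $1\le i,j\le n\le 2e$, define $c^{n}_{ij}(a)\colon X\to k$ to be the function $\rho\mapsto\rho(a)_{ij}$ on $X_n$, extended by zero to the rest of $X$. Let $C$ be the ring generated by these functions. It is commutative and has no additive torsion. It is also finitely generated, since $c^n_{ij}$ is additive and
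\[
c^n_{ij}(ab)=\sum_{l=1}^n c^n_{il}(a)\,c^n_{lj}(b).
\]
Each $\varphi\in\Aut(A)$ permutes $X$ by $\rho\mapsto\rho\circ\varphi$, and the induced automorphism of the ring of functions on $X$ sends $c^n_{ij}(a)$ to $c^n_{ij}(\varphi(a))$. We obtain a homomorphism
\[
\theta\colon\Aut(A)\to\Aut(C).
\]

We claim that the kernel of $\theta$ lies in $K(A_k)$. Let $\theta(\varphi)=1$, so that $\rho\circ\varphi=\rho$ for all $\rho\in X$. Applying this to the irreducible representations shows that $\varphi$ induces the identity on $A_k/J(A_k)$. Now let $D$ be a $k$-linear derivation from $A_k$ to a simple bimodule $S$ over $A_k/J(A_k)$. By (P4) and (P5), $S$ is finite-dimensional. As $k$ is algebraically closed, $S\cong\Hom_k(V',V)$ for some irreducible representations $(V,\rho)$ and $(V',\rho')$ of $A_k$. Then
\[
a\mapsto\begin{pmatrix}\rho(a)&D(a)\\0&\rho'(a)\end{pmatrix}
\]
is a representation of dimension at most $2e$. It is fixed by $\varphi$, so $D\circ\varphi=D$. This proves the claim.

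By Corollary \ref{Kernel}, the kernel of $\theta$ is torsion-free. The preimage under $\theta$ of a torsion-free subgroup of finite index in $\Aut(C)$ is therefore a torsion-free subgroup of finite index in $\Aut(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RF}]
The conclusion passes to subgroups, so by Lemma \ref{Descent} we may take $\Phi=\mathbb{Z}$. For each finite ring $F$, the group $\Aut(A)$ permutes the finite set of homomorphisms $A\to F$. Let $K_0$ be the intersection of the kernels of these actions. Then $K_0$ is normal and $\Aut(A)/K_0$ is residually finite. By Corollary \ref{Kernel}, it remains to show that $K_0\subseteq K(A)$.

Let $\varphi\in K_0$. Simple $A$-modules are finite by (P4), so $\varphi$ induces the identity on $A/J(A)$. Let $D$ be a derivation from $A$ to a simple bimodule $S$ over $A/J(A)$. By (P4) and (P5), $S$ is finite, and so the ideal $I=\{a\in A\colon aS=Sa=0\}$ has finite index. Make $F=(A/I)\oplus S$ into a ring in which $S$ is an ideal of square zero. Then $a\mapsto(a+I,D(a))$ is a homomorphism from $A$ to the finite ring $F$. It is fixed by $\varphi$, and so $D\circ\varphi=D$.
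\end{proof}

For Theorem \ref{Tits} we use the following two results. A subgroup of ${\rm GL}_n(F)$, where $F$ is a field of characteristic zero, is virtually solvable if it has no nonabelian free subgroup \cite{Ti}; no finite generation is needed here. The same holds for a finitely generated group of birational transformations of a complex projective surface \cite{Ca}.

\begin{proof}[Proof of Theorem \ref{Tits}]
Let $G$ be a finitely generated subgroup of $\Aut(A)$ with no nonabelian free subgroup. Then no quotient of a subgroup of $G$ has one either. Let $P_1,\ldots,P_q$ be the minimal primes of $A$; their intersection is $J(A)$. After passing to a subgroup of finite index, we may assume that $G$ preserves each $P_i$. Then $G$ acts on $Q_i=Q(A/P_i)$ and on its center $Z_i$.

By (P3), $Z_i$ is a finitely generated extension of $\mathbb{C}$ of transcendence degree at most two. Adjoining at most two indeterminates, on which we let $G$ act trivially, gives the function field of a projective surface. Cantat's theorem now shows that $G/G_1$ is virtually solvable, where $G_1$ is the subgroup acting trivially on every $Z_i$.

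The group $G_1$ acts $Z_i$-linearly on the finite-dimensional space $Q_i$. Tits' theorem shows that $G_1/G_2$ is virtually solvable, where $G_2$ is the subgroup acting trivially on every $Q_i$.

The group $G_2$ acts trivially on $A/J(A)$, so it acts on the $B$-module $\Omega$ of Section 2 by $\varphi\mapsto1+f_\varphi$. Let $\Sigma$ be the finite set given by Proposition \ref{Nilp} for $M=\Omega$. Let $G_3$ be the subgroup of $G_2$ acting trivially on the finite-dimensional spaces $\Omega(P)$ for $P\in\Sigma$. By Tits' theorem again, $G_2/G_3$ is virtually solvable. For $\varphi\in G_3$ we have $f_\varphi\in N_\Sigma$, and so $G_3$ is nilpotent by Proposition \ref{Unip}.

A virtually solvable group has a characteristic solvable subgroup of finite index, and a finite-by-solvable group is virtually solvable. Hence virtual solvability is preserved under extensions, and $G$ is virtually solvable.
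\end{proof}

The last proof uses a triangular construction, as does Small's example \cite{Sm}. The group that appears is a center-by-metabelian group of the kind introduced by Hall \cite{Ha}. To obtain a radical of square zero, we place two of the three diagonal blocks inside a prime ring.

\begin{proof}[Proof of Theorem \ref{Example}]
Let $\Lambda=\Phi[t,t^{-1}]$, let $z$ be a further commuting indeterminate, and let
\[
R=\begin{pmatrix}\Phi+z\Lambda[z]&\Lambda[z]\\ z\Lambda[z]&\Lambda[z]\end{pmatrix}\subseteq M_2(\Lambda[z]).
\]
This algebra is generated by $e_{11}$, $te_{22}$, $t^{-1}e_{22}$, $e_{12}$, and $ze_{21}$. It spans the full matrix algebra over the field of fractions of $\Lambda[z]$, so it is prime. By (P1), $J(R)=0$.

Let $\lambda\colon\Lambda\to\Phi$ take a Laurent polynomial to its constant coefficient. We make $M=\Phi\oplus\Lambda$ into a left $R$-module by first setting $z=0$ and then using the rule
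\[
\begin{pmatrix}\alpha&f\\0&g\end{pmatrix}\cdot(\beta,h)=\bigl(\alpha\beta+\lambda(fh),\,gh\bigr)
\]
for $\alpha,\beta\in\Phi$ and $f,g,h\in\Lambda$. This is a module structure because $\lambda$ is $\Phi$-linear, and $M$ is generated by $(0,1)$. Hence the triangular algebra
\[
A=\begin{pmatrix}R&M\\0&\Phi\end{pmatrix}
\]
is affine. The ideal $M$ has square zero, and $A/M\cong R\times\Phi$ has zero Jacobson radical. So $J(A)=M$ and $J(A)^2=0$. Since $A/M$ satisfies the standard identity $s_4$, the algebra $A$ satisfies the identity $s_4(X_1,\ldots,X_4)s_4(X_5,\ldots,X_8)$.

Consider the elements $u=e_{12}$ and $\tau=te_{22}$ of $R$, and the elements $w=(1,0)$ and $v_j=(0,t^{-j})$ of $M$. For $i,j\ge0$ we have
\begin{equation}
\label{eq: delta}
u\tau^iv_j=\begin{cases}w&\text{if } i=j,\\ 0&\text{if } i\ne j.\end{cases}
\end{equation}
Suppose that $A$ is a subring of $M_n(C)$ with $C$ commutative. By the Cayley--Hamilton theorem, $\tau^n=\sum_{i=0}^{n-1}c_i\tau^i$ for some $c_i\in C$. Multiplying by $u$ on the left and by $v_n$ on the right, and using Equation (\ref{eq: delta}), we get $w=0$, a contradiction.

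Finally, let $G$ be the group generated by the units
\[
x=1+u,\qquad y=1+v_0,\qquad g=1+(t-1)e_{22}
\]
of $A$. For $N\ge0$ put $x_N=g^{-N}xg^N=1+u\tau^N$. Since $MR=0$ and $M^2=0$ in $A$, we have
\[
x_N\,y\,x_N^{-1}y^{-1}=1+u\tau^Nv_0.
\]
By Equation (\ref{eq: delta}), this commutator is $1+w$ for $N=0$ and is trivial for $N\ge1$. In a finite quotient of $G$ we have $g^N=1$ for some $N\ge1$, so $x_0$ and $x_N$ have the same image. Thus $1+w$ is trivial in every finite quotient of $G$. On the other hand,
\[
(1+w)e_{11}(1+w)^{-1}=e_{11}-w,
\]
so conjugation by $1+w$ is not the identity. The group of inner automorphisms of $A$ induced by $G$ is therefore not residually finite.
\end{proof}

The same algebra shows that the hypothesis on additive torsion is needed in Theorem \ref{Selberg}. If $\Phi=\mathbb{F}_p$, then conjugation by $1+w$ has order $p$ and belongs to every subgroup of finite index in the image of $G$. This image is a finitely generated subgroup of $\Aut(A)$ that is not virtually torsion-free.

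\end{document}
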